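# Budgeted Domination in Uncertain Trees: Strong Hardness and Tight Running Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *Probabilistic Budgeted Dominating Set* (PBDS) problem, the edges of a graph are present independently with given probabilities, and one selects $k$ vertices so as to dominate as much weight as possible in expectation. Choudhary, Cohen, Narayanaswamy, Peleg and Vijayaragunathan proved that PBDS is NP-hard and W[1]-hard on trees of diameter four, by a reduction that needs large numbers. We prove the following.

1. Both hardness results hold on unit-weight trees of diameter four even when all numbers are written in unary.
2. On every tree, PBDS can be solved with $2^{O(k)}n^{\lceil k/2\rceil}\log n$ operations. For every even $k$ the exponent is optimal under the $k$-SUM conjecture, already for unit weights and diameter four. The algorithm also answers the question of Choudhary et al. about 2-SPM.
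3. The exponent $\lceil k/2\rceil$ is not optimal for all $k$. For $k=3$ and fixed-point inputs of $O(\log n)$ bits, we give a truly subquadratic algorithm.
4. For every class of trees closed under subtrees, we decide whether PBDS is polynomial or NP-hard, with and without weights.

## 1 Introduction

**Background and Motivation.** When links are reliable, the best placement of $k$ resources in a tree is found by a short dynamic program. When links may fail, the chance that a vertex is missed is a product over its selected neighbors. This product has to be traded against a sum of gains elsewhere. We ask why this trade-off is hard, and how much time it takes.

An *uncertain graph* $\mathcal G=(V,E,p,\omega)$ has $n$ vertices with positive rational weights $\omega(v)$. Each edge $e$ is present independently with rational probability $p(e)$. Put $p(vv)=1$, and $p(uv)=0$ for distinct non-adjacent $u,v$. The expected domination of $V'\subseteq V$ by $S\subseteq V$ is
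$$\mathcal C(V',S)=\sum_{v\in V'}\omega(v)\Big(1-\prod_{u\in S}\big(1-p(uv)\big)\Big).$$

> **PBDS**
> **Input:** An uncertain graph, a budget $k\le n$ and a target $t$.
> **Question:** Does some set $S$ of at most $k$ vertices achieve $\mathcal C(V,S)\ge t$?

Choudhary et al. [8] studied PBDS on trees through an auxiliary problem.

> **Subset $\Sigma$–$\Pi$ Maximization ($k$-SPM)**
> **Input:** Pairs $(x_1,y_1),\dots,(x_N,y_N)$ of positive rationals, an integer $k$ and a target $t$.
> **Question:** Does some $k$-element set $I\subseteq[N]$ achieve $\sum_{i\in I}x_i-\prod_{i\in I}y_i\ge t$?

**Our Results and Discussion.** The main theorem of [8] shows that PBDS is NP-hard, and W[1]-hard for the parameter $k$, on trees of diameter four. The reduction starts from $k$-SUM, which is easy for small numbers. It therefore leaves room for a pseudo-polynomial algorithm, and the FPTAS of [8] suggests that one might exist. Our first theorem excludes this unless P = NP.

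**Theorem 1.**

(i) *On unit-weight trees of diameter four, PBDS is NP-hard and W[1]-hard for the parameter $k$, even if $t$ is an integer and every probability is a fraction with denominator at most $n$. In particular, it is strongly NP-hard.*

(ii) *On unit-weight trees of diameter at most eight, PBDS is NP-hard even if all probabilities are multiples of $1/D$ for one power of two $D\le n$.*

Part (ii) shows that the NP-hardness is not caused by the use of many different denominators. There is no conflict with the FPTAS, since the gaps in our instances are exponentially small.

Next we consider the running time. The reductions of [8] transfer an $N^{\alpha}$ lower bound for $k$-SUM to an $n^{\alpha}$ bound on weighted trees, but only to $n^{\alpha/2}$ on unit-weight trees. We remove this loss. A *spider* is a star in which every edge has been subdivided once.

**Theorem 2.** *Let $k\ge2$. An instance of $k$-SUM with $N$ integers of absolute value at most $L$ reduces in time $N\log^{O(1)}(NL)$ to PBDS with budget $k$ on a unit-weight spider with $2N+1$ vertices. It also reduces in this time to PBDS with budget $k$ on a weighted star with $N+1$ vertices. All numbers produced are binary fractions of $O(\log (NL))$ bits.*

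The upper bound of [8] is $\widetilde O\big(2^{O(k)}n^{c\lceil k/2\rceil+1}\big)$, where $c$ is the exponent of 2-SPM. Whether $c<2$ is left open there. We show that $c=1$, and we also remove the additional factor $n$.

**Theorem 3.** *On a weighted tree of maximum degree $\Delta\ge1$, an optimal solution of PBDS can be found deterministically with*
$$2^{O(k)}\,n\,\Delta^{\lceil k/2\rceil-1}\log(2\Delta)\ \le\ 2^{O(k)}n^{\lceil k/2\rceil}\log n$$
*arithmetic operations. Likewise, $k$-SPM can be solved with $2^{O(k)}N^{\lceil k/2\rceil}\log N$ operations.*

**Corollary 4.** *Let $k$ be even. Suppose that $k$-SUM on polynomially bounded integers has no $O(N^{k/2-\varepsilon})$-time algorithm for any $\varepsilon>0$. Then the optimal exponent of $n$ for PBDS with budget $k$ is exactly $k/2$, both on weighted trees and on unit-weight trees of diameter four.*

The $k$-SUM conjecture has been refuted for $k=3$ [2] and then for all odd $k$ [6]. To our knowledge it is open for even $k\ge 4$. These refutations do not give algorithms for PBDS, because the known reductions go from $k$-SUM to PBDS. Thus $\lceil k/2\rceil$ could still be the exponent of PBDS for every $k$. We show that it is not. Call an instance *short* if all weights and probabilities are multiples of $1/D$, where the integer $D$ and the weights are at most $n^{O(1)}$.

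**Theorem 5.** *There is an absolute constant $\varepsilon>0$ such that short instances of PBDS on weighted trees with $k=3$ can be solved optimally, with high probability, in time $O(n^{2-\varepsilon})$.*

Our $\varepsilon$ is very small. We do not determine the exact exponent for odd $k\ge3$. For odd $k\ge5$, we only place it between the exponent of $k$-SUM and $(k+1)/2$.

Finally, stars and spiders are the only obstacles to polynomial time.

**Theorem 6.** *Let $\mathcal F$ be a class of trees closed under taking subtrees. Weighted PBDS on $\mathcal F$ is polynomial if $\mathcal F$ omits some star. Unit-weight PBDS on $\mathcal F$ is polynomial if $\mathcal F$ omits some spider. In each remaining case, the problem is NP-hard and W[1]-hard for $k$.*

In particular, diameter four in Theorem 1(i) is best possible unless P = NP.

**Related Work.** Testing an equality through the maximum of a concave function is the idea behind the reduction of [8]. Goldberg and Rudolf [15] earlier reduced Subset Sum to a related sum-times-product objective. Encodings by primes are classical for Subset Product [13, 14]. Strong NP-hardness is known to coexist with an FPTAS for problems related to Product Partition [20] and for rational Knapsack. The latter is due to Wojtczak [23], from whom we take the use of sums of fractions with prime denominators.

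Theorem 3 combines meet-in-the-middle [18] with planar convex hulls. Theorem 5 uses the matrix data structure of Alman and Vassilevska Williams [2] as a black box. Its division into blocks follows work on 3SUM and its algebraic variants [3, 16]. Organizing comparisons around a pivot follows Chan, Vassilevska Williams and Xu [7], and turning geometric predicates into matrix products follows Chan [4]. The new step is Lemma 17. A planar extreme-point search naturally compares points with a line through two known points, whereas we can afford tables indexed by only one point.

The paper [8] also gives a lower bound under the Exponential Time Hypothesis. Refutations of that hypothesis have since been announced [10, 21], and we do not use it.

## 2 Preliminaries

Write $[N]=\{1,\dots,N\}$. The function $S\mapsto\mathcal C(V,S)$ is monotone and subadditive. In particular, some optimal set has exactly $k$ vertices. A *sure* edge has probability 1, and a *sure leaf* is a leaf attached by a sure edge.

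In $k$-SUM we ask whether $k$ of $N$ given integers, with distinct indices, sum to zero. With $k$ part of the input, this is NP-hard and W[1]-hard [1, 11]. Multi-Colored Clique is NP-hard and W[1]-hard for the number of colors [12]. Exact Cover by 3-Sets is NP-hard [14].

Theorem 3 counts arithmetic operations and comparisons, on numbers of polynomial bit length. For short instances and fixed $k$, each such operation takes constant time on a word RAM with $O(\log n)$-bit words. Corollary 4 and Theorem 5 refer to short instances in this model.

**Numerical Approximation.** Logarithms and exponentials of the numbers below can be computed to $b$ bits in time polynomial in $b$ and the length of the argument. We also need one estimate.

**Lemma 7.** *Let $\varphi(u)=\ln u-u+1$ for $u>0$, and let $0<\delta\le1$. Then $\varphi(1)=0$, and $\varphi(u)\le-\delta^2/4$ whenever $|u-1|\ge\delta$.*

*Proof.* The function increases on $(0,1]$ and decreases on $[1,\infty)$. We have $\varphi(1+\delta)=-\int_0^\delta\frac{s}{1+s}\,ds\le-\delta^2/4$. For $\delta<1$ we have $\varphi(1-\delta)=-\int_0^\delta\frac{s}{1-s}\,ds\le-\delta^2/2$. ∎

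**Algorithmic Tools.** We use three known results.

**Lemma 8** (Preparata [22]). *The convex hull of at most $m$ planar points can be maintained so that inserting a point, and finding a point that maximizes a given linear function, each take $O(\log (2m))$ operations.*

**Lemma 9** (Clarkson [9]; Haussler and Welzl [17]). *Fix $d$. Consider a box in $\mathbb R^d$, a multiset of $R$ hyperplanes and a number $r\ge\log R$. Triangulating the arrangement of $O(r\log R)$ randomly chosen hyperplanes covers the box by $O(r^{2d})$ simplices, in time $r^{O(1)}$. With high probability, the interior of each simplex meets at most $R/r$ of the hyperplanes.*

**Lemma 10** (Alman and Vassilevska Williams [2, Theorem 3]). *For every $q>0$ there is $\gamma>0$ with the following property. Let $K\le R^{0.1}$, and let $X\in\mathbb Z^{R\times K}$ and $Y\in\mathbb Z^{K\times R}$ have entries of absolute value $R^{O(1)}$. After preprocessing in time $O(R^2/K^\gamma)$, any entry of $XY$ can be computed in time $O(K^q)$.*

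## 3 Hardness Results on Trees

### 3.1 From exact products to $k$-SPM

All our reductions use the following lemma.

**Lemma 11.** *Let $z_1,\dots,z_N,T,Z$ be positive reals with $z_i\le Z$, and let $0<\delta\le1$. Suppose that for every $k$-set $I\subseteq[N]$, the number $u(I)=T^{-1}\prod_{i\in I}z_i$ equals 1 or differs from 1 by at least $\delta$. Put*
$$\lambda=\frac{T}{Z^k},\qquad x_i=\lambda\Big(\ln z_i+\frac{1-\ln T}{k}\Big),\qquad y_i=\frac{z_i}{Z},\qquad \tau=\frac{\lambda\delta^2}{16k}.$$
*Let $\tilde x_i\in[x_i,x_i+\tau]$ and $\tilde y_i\in[y_i-\tau,y_i]$ with $\tilde y_i\ge0$. Then, for every $k$-set $I$,*
$$\sum_{i\in I}\tilde x_i-\prod_{i\in I}\tilde y_i\ge0\iff\prod_{i\in I}z_i=T.$$

*Proof.* Substitution gives $\sum_I x_i-\prod_I y_i=\lambda\varphi(u(I))$. By Lemma 7, this is zero if $u(I)=1$ and at most $-\lambda\delta^2/4$ otherwise. All $y_i$ and $\tilde y_i$ lie in $[0,1]$. Hence rounding increases the expression by an amount between $0$ and $2k\tau=\lambda\delta^2/8$. ∎

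Next we encode a clique as a product of small fractions. Let $G$ have color classes $V_1,\dots,V_r$ with $r\ge3$, and put $k=\binom r2$. We may assume that $G$ has $N\ge k$ edges, none of them inside a class.

Choose distinct primes $\pi_{\{i,j\}}$ for all pairs of colors, and $\pi_{u,j}$ for all $u\in V_i$ and $j\ne i$. Take them from the start of the sequence of primes, so that the largest one, $P$, is polynomial in the size of $G$. For each $i$, fix a cyclic order on $[r]\setminus\{i\}$ with successor function $\mathrm{nx}_i$. For an edge $e=uv$ with $u\in V_i$ and $v\in V_j$, set
$$z_e=\pi_{\{i,j\}}\cdot\frac{\pi_{u,j}}{\pi_{u,\mathrm{nx}_i(j)}}\cdot\frac{\pi_{v,i}}{\pi_{v,\mathrm{nx}_j(i)}},\qquad\text{and let}\qquad T=\prod_{i<j}\pi_{\{i,j\}}.$$

**Lemma 12.** *A set $I$ of edges satisfies $\prod_{e\in I}z_e=T$ if and only if it is the edge set of a multi-colored clique.*

*Proof.* The primes $\pi_{\{i,j\}}$ have the correct exponents exactly when $I$ has one edge between each two classes. Assume this, and let $u_{ij}$ be the end in $V_i$ of the edge between $V_i$ and $V_j$. For $u\in V_i$, the exponent of $\pi_{u,\mathrm{nx}_i(j)}$ in the product is
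$$\mathbf 1[u=u_{i,\mathrm{nx}_i(j)}]-\mathbf 1[u=u_{ij}].$$
All these exponents vanish exactly when, for each $i$, the vertex $u_{ij}$ does not depend on $j$. ∎

### 3.2 Strong hardness of PBDS on uncertain trees

*Proof of Theorem 1(i).* Apply Lemma 11 to the numbers above, with $Z=P^3$. Each $u(I)$ is a fraction with denominator at most $P^{2k}T\le P^{3k}$, so we may take $\delta=P^{-3k}$. We have $P^{-3k}\le\lambda\le P^{-2k}$, and therefore
$$|x_e|\le P^{-2k}(4\ln P+1)\le\tfrac12,\qquad \log(1/\tau)=O(k\log P).$$
Put $\tilde y_e=y_e$. This is a fraction with denominator at most $P^5$.

The numbers $\tilde x_e$ need high precision, which we spread over many leaves. Let $m=\lceil\log_2(4/\tau)\rceil$, let $q_1<\dots<q_m$ be the first $m$ primes, and let $Q=\prod_j q_j\ge4/\tau$. In polynomial time, compute a multiple $\tilde x_e$ of $1/Q$ in $[x_e,x_e+\tau]$. Then $|\tilde x_e|\le1$. The Chinese remainder theorem gives integers $0\le a_{ej}<q_j$ and $h_e$ with
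$$\tilde x_e=\sum_{j=1}^m\frac{a_{ej}}{q_j}-h_e,\qquad -1\le h_e\le m+1.$$

Let $W=P^5+q_m+N+3k+3$. The tree has a root $a_0$. For each edge $e$ of $G$, the root has a child $b_e$, joined with probability $1-y_e$. Attach to $b_e$:

- one leaf with probability $a_{ej}/q_j$, for each $j$ with $a_{ej}\neq 0$;
- $W-1-h_e\ge1$ sure leaves.

All weights are 1, the budget is $k$, and $t=kW+1$. The tree has polynomial size and diameter four. Selecting $b_e$ dominates weight exactly $W+\tilde x_e$ in its own subtree. In particular $n\ge W$, so all denominators are at most $n$.

For a $k$-set $I$ and $S=\{b_e:e\in I\}$,
$$\mathcal C(V,S)=kW+1+\sum_{e\in I}\tilde x_e-\prod_{e\in I}y_e.$$
By Lemmas 11 and 12, this reaches $t$ exactly when $I$ is the edge set of a multi-colored clique.

Every other feasible set contains at most $k-1$ vertices $b_e$. Not counting the root's own weight, a vertex $b_e$ dominates weight at most $W+1$, the root at most $N$, and a leaf at most 2. Such a set therefore has value at most
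$$1+(k-1)(W+1)+N+2k<t.$$
The reduction takes polynomial time, and $k$ depends only on $r$. Both hardness claims follow. ∎

*Proof of Theorem 1(ii).* Consider an instance of Exact Cover by 3-Sets with $3r$ elements and $N\ge r$ triples. Assign the first $3r$ primes to the elements, and let $P$ be the largest. Let $z_i$ be the product of the primes of the $i$-th triple, and let $T$ be the product of all $3r$ primes. Exact covers are precisely the $r$-sets $I$ with $\prod_I z_i=T$.

Let $D$ be the least power of two that is at least $P^6$. Apply Lemma 11 with $r$ in place of $k$, with $Z=D$ and with $\delta=1/T$. Then $\tilde y_i=y_i$ is a multiple of $1/D$, and $|x_i|\le P^{-3}(3\ln P+1)\le1/2$. With $m=\lceil\log_2(4/\tau)\rceil$, choose $\tilde x_i\in[x_i,x_i+\tau]$ to be a multiple of $2^{-m}$, and write
$$\tilde x_i=\sum_{j\in E_i}2^{-j}-h_i,\qquad E_i\subseteq[m],\quad h_i\in\{0,1\}.$$

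Join a root $a_0$ to vertices $b_1,\dots,b_N$ with probabilities $1-y_i$. For each $j\in E_i$, give $b_i$ a child $c_{ij}$ through a sure edge. Give $c_{ij}$ exactly $j$ children, called *helpers*, through edges of probability $1/2$.

Let $H$ be the number of helpers and $n_0$ the number of vertices so far. Put $k=H+r$ and $W=n_0+k+D+2$. Attach $2W-1$ sure leaves to every helper, and $W-1-h_i$ sure leaves to $b_i$. The tree has polynomial size, depth at most four and at least $D$ vertices.

Selecting all helpers gives the value
$$t_0=2WH+\sum_i\sum_{j\in E_i}(1-2^{-j}).$$
Adding $b_i$ gains $1+(W-1-h_i)+\sum_{j\in E_i}2^{-j}=W+\tilde x_i$ in the subtree of $b_i$. Set $t=t_0+rW+1$. The helpers together with $\{b_i:i\in I\}$, where $|I|=r$, have value $t+\sum_I\tilde x_i-\prod_I y_i$. By Lemma 11, this reaches $t$ exactly when $I$ is an exact cover.

In every other feasible set, twice the number of helpers plus the number of vertices $b_i$ is at most $2H+r-1$. Its value is thus at most $(2H+r-1)W+n_0+k<t$. ∎

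### 3.3 Hardness on spiders and stars

*Proof of Theorem 2.* Let $s_1,\dots,s_N$ be the input, with $N\ge k$ and $L\ge1$. Put $M=32NL$. Apply Lemma 11 with
$$z_i=e^{s_i/M},\qquad T=1,\qquad Z=e^{L/M},\qquad\delta=\frac1{2M}.$$
Here $e^{-1/32}\le\lambda\le1$, so $\tilde x_i$ and $\tilde y_i$ can be chosen as binary fractions of $O(\log(NL))$ bits. Put $q_i=\tilde x_i+1/4$ and $p_i=1-\tilde y_i$. From $x_i=\lambda(s_i/M+1/k)$ and $y_i\ge1-1/(16N)$ we obtain
$$\tfrac14\le q_i\le1,\qquad\sum_i p_i<\tfrac18.$$

The spider has center $a_0$ and legs $a_0b_ic_i$, with $p(a_0b_i)=p_i$ and $p(b_ic_i)=q_i$. Let $S$ be an optimal set of size $k$.

- If $a_0\in S$, then $b_j,c_j\notin S$ for some $j$. Removing $a_0$ loses at most $1+\sum_i p_i<5/4$, and then adding $b_j$ gains at least $5/4$. Hence $a_0\notin S$.
- If $b_i,c_i\in S$, then again $b_j,c_j\notin S$ for some $j$. Removing $c_i$ loses at most 1, and adding $b_j$ gains at least $5/4$. So this does not occur.
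- If $c_i\in S$ and $b_i\notin S$, then replacing $c_i$ by $b_i$ loses nothing.

Thus some optimal set has the form $\{b_i:i\in I\}$. Its value is
$$1+\tfrac54k+\sum_{i\in I}\tilde x_i-\prod_{i\in I}\tilde y_i.$$
By Lemma 11, the optimum reaches $t=1+5k/4$ exactly when the $k$-SUM instance has a solution.

For the star, delete each $c_i$ and give $b_i$ the weight $1+q_i$. Removing the center from a solution loses at most $1+2\sum_i p_i<5/4$, so the same argument and the same formula apply. ∎

## 4 PBDS on Trees: Exact Algorithms

### 4.1 The recurrence

We use the same states as the dynamic program of [8]. Root the tree, and let $V_v$ be the vertex set of the subtree at $v$. Let $p_v$ be the probability of the edge from $v$ to its parent. We give the root a dummy parent, joined with probability 0.

For $a,s\in\{0,1\}$ and $0\le b\le k$, let $F_v(a,s,b)$ be the maximum of $\mathcal C(V_v,S)$ over the sets $S$ such that:

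- $|S\cap V_v|=b$;
- $a$ indicates whether the parent of $v$ is in $S$;
- $s$ indicates whether $v$ is in $S$.

The value is $-\infty$ if there is no such set. The optimum of PBDS is $\max_s F_{\mathrm{root}}(0,s,k)$.

Fix $v,a,s,b$, and let $v_1,\dots,v_d$ be the children of $v$. An *option* is a triple $(i,s',b')$ with $1\le b'\le k$ and $F_{v_i}(s,s',b')$ finite. It has *index* $i$, *cost* $b'$, and the two numbers
$$x=F_{v_i}(s,s',b')-F_{v_i}(s,0,0)\ge0,\qquad y=1-s'p_{v_i}.$$
A *selection* is a set $J$ of options with distinct indices. Let $x(J)$ be the sum of their numbers $x$, let $y(J)$ be the product of their numbers $y$, and let $\mathrm{cost}(J)$ be their total cost. Put $w=(1-s)(1-ap_v)\,\omega(v)$.

**Lemma 13.**
$$F_v(a,s,b)=\omega(v)+\sum_{i=1}^dF_{v_i}(s,0,0)+\max_{\mathrm{cost}(J)=b-s}\big(x(J)-w\,y(J)\big).\tag{1}$$

*Proof.* A selection records which child subtrees meet $S$, how many vertices each receives, and whether the child itself is selected. Given this record, $v$ contributes $\omega(v)-w\,y(J)$. The child subtrees can then be optimized independently, and they contribute $x(J)+\sum_iF_{v_i}(s,0,0)$. ∎

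### 4.2 Solving PBDS optimally

**Lemma 14.** *For $d,h\ge1$, the maximum in (1) over selections of at most $2h$ options can be found with $2^{O(k)}d^h\log(2d)$ operations.*

*Proof.* A *half* is a selection with at most $h$ options and cost at most $k$. The number of halves is at most
$$\sum_{j\le h}\binom dj\binom kj2^j\le3^kd^h.$$
Each selection under consideration is a union $J_1\cup J_2$ of two halves, with every index of $J_1$ smaller than every index of $J_2$. Its value is
$$x(J_2)+\Big(x(J_1)-\big(w\,y(J_2)\big)\,y(J_1)\Big).$$
For fixed $J_2$, the expression in brackets is a linear function of the point $(y(J_1),x(J_1))$.

Keep one structure of Lemma 8 for each cost. Regard the empty half as having last index 0 and first index $d+1$. For $i=1,\dots,d+1$, do the following.

1. For every half $J_1$ with last index $i-1$, insert its point into the structure for $\mathrm{cost}(J_1)$.
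2. For every half $J_2$ with first index $i$, maximize its linear function in the structure for cost $b-s-\mathrm{cost}(J_2)$, if that structure exists and is nonempty.

The points present during a query are exactly those of the permitted partners of $J_2$. So the best value found is the maximum. Each half causes one insertion and at most one query. ∎

*Proof of Theorem 3.* A selection in (1) has at most $k$ options. Evaluate (1) bottom-up, using Lemma 14 with $h=\lceil k/2\rceil$. Each vertex has $O(k)$ states. If $d_v$ is the number of children of $v$, then $\sum_v d_v^h\le n\Delta^{h-1}$, which gives the bound. An optimal set is recovered from the maximizing selections.

For $k$-SPM, use the procedure of Lemma 14 with $w=1$, with one option of cost 1 for each input pair, and with total cost $k$. ∎

Corollary 4 follows from Theorems 2 and 3, since the instances of Theorem 2 are short when $L=N^{O(1)}$.

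*Proof of Theorem 6.* The hardness claims follow from Theorem 2.

If $\mathcal F$ omits a star, its degrees are bounded. At each vertex, try all subsets of children to be selected. This fixes $y(J)$. The remaining objective in (1) is additive, and the budget is distributed among the children by the usual knapsack recurrence.

If $\mathcal F$ omits the spider with $\ell$ legs, every vertex has fewer than $\ell$ non-leaf children. Try all subsets of these, and all possible numbers of selected leaf children. With unit weights, the leaves can be chosen greedily. If $s=0$, every leaf has gain $x=1$, so we take those with the largest probabilities. If $s=1$, then $w=0$ and a leaf $v_i$ has gain $1-p_{v_i}$, so we take those with the smallest probabilities. Again $y(J)$ is fixed, and we finish as before. ∎

## 5 A Subquadratic Algorithm for Budget Three

The main task is the following three-list form of 3-SPM.

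**Proposition 15.** *There is an absolute constant $\varepsilon>0$ with the following property. Let $A,B,C$ be lists of at most $N$ pairs $(x,y)$ of nonnegative integers of size $N^{O(1)}$. A triple $(a,b,c)\in A\times B\times C$ maximizing $x_a+x_b+x_c-y_ay_by_c$ can be found, with high probability, in time $O(N^{2-\varepsilon})$.*

### 5.1 Reduction to extreme-point queries

Triples with $y_a=0$ or $y_b=0$ have an additive objective and are handled in linear time. Group the remaining elements of $A$ and $B$ by $\lfloor\log_2y\rfloor$. At the price of $O(\log^2N)$ subproblems, we may assume that $y_a\in[Y_A,2Y_A)$ and $y_b\in[Y_B,2Y_B)$ for positive integers $Y_A,Y_B$.

Let $g=\lfloor N^\beta\rfloor$, where the absolute constant $\beta>0$ is fixed in Lemma 18, and let $R=\lceil N/g\rceil$. Pad $A$ and $B$ by repetitions to length $Rg$. Sort them by $y$, and cut them into blocks $A_1,\dots,A_R$ and $B_1,\dots,B_R$ of length $g$.

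A pair $(a,b)$ defines the point
$$(\xi,\eta)=(y_ay_b,\ x_a+x_b).$$
Let $P_{ij}$ consist of the $g^2$ points defined by $A_i\times B_j$. We name them by their *positions* in $[g]^2$. All abscissas lie in $[\xi_0,4\xi_0)$, where $\xi_0=Y_AY_B$. Let $U=N^{O(1)}$ be a power of two exceeding all coordinates. An *extreme-point query* $(i,j,\theta)$ asks for a point of $P_{ij}$ maximizing $f=\eta-\theta\xi$.

**Lemma 16.** *In time $\widetilde O(NR)$, the problem reduces to $O(NR)$ extreme-point queries.*

*Proof.* Fix $c\in C$. For $a\in A$, let $b(a)$ be the first element of $B$ maximizing $x_b-(y_ay_c)y_b$. It can be found in time $O(\log N)$ on the convex hull of $B$.

If $b$ and $b'$ are the first maximizers for slopes $\theta<\theta'$, adding the two optimality inequalities gives $y_{b'}\le y_b$. If equality holds, then also $x_{b'}=x_b$, so $b'=b$. Hence the index of $b(a)$ is non-increasing along $A$.

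Compute $b(a)$ for the first and last elements of each $A_i$. Issue the query $(i,j,y_c)$ for every block $B_j$ meeting the interval between the two answers. By monotonicity there are at most $2R$ such queries, and they cover all pairs $(a,b(a))$. One of these pairs is optimal for $c$. ∎

### 5.2 Finding an extreme point with one pivot

**Slabs.** Let $M=64\xi_0$. Compute nonnegative integers $\kappa_a$ and $\kappa_b$ within 1 of $M\ln(y_a/Y_A)$ and $M\ln(y_b/Y_B)$, respectively. The point of $(a,b)$ has the *key* $\kappa=\kappa_a+\kappa_b$. Thus
$$|\kappa-M\ln(\xi/\xi_0)|\le2,\qquad 0\le\kappa<128U.$$

Let $\sigma\ge5$ be an integer constant, chosen below. Put $\rho=16\sigma$ and $w_\ell=8\sigma^\ell$. A *slab of level $\ell$* consists of the points of $P_{ij}$ with a given value of $\lfloor\kappa/w_\ell\rfloor$. At level $H=\lceil\log_\sigma(16U)\rceil$, one slab contains all points. A slab of level $\ell\ge1$ splits into $\sigma$ *subslabs* of level $\ell-1$, numbered $0,\dots,\sigma-1$ by increasing key.

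For abscissas $\xi\le\xi'$ we have $\xi_0\ln(\xi'/\xi)\le\xi'-\xi\le4\xi_0\ln(\xi'/\xi)$. This has two consequences.

- **(S1)** In a slab of level 0, abscissas differ by at most $44\xi_0/M<1$. So they are all equal.
- **(S2)** Consider a slab of level $\ell\ge1$, and let $\Gamma=\xi_0w_{\ell-1}/(2M)$. Its abscissas differ by at most $4\xi_0(w_\ell+4)/M\le\rho\Gamma$. If the numbers of two subslabs differ by at least 2, every point of the later one lies at least $\xi_0(w_{\ell-1}-4)/M\ge\Gamma$ to the right of every point of the earlier one.

**Probes.** A *probe* in $P_{ij}$ specifies the position of one point $o$, the *pivot*, and a *type*. The type consists of a level $\ell$ and one of the requests below, with its parameters. All requested points must lie in the level-$\ell$ slab of $o$. The probe returns an arbitrary valid answer, or reports that none exists. The parameter $h$ ranges over the powers of two in $[1/U,U]$.

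- **(P1)** Find a point in the subslab with a given number.
- **(P2)** Find a point $q$ with $\eta(q)\ge\eta(o)+h$.
- **(P3)** Given three increasing, pairwise non-consecutive subslab numbers and integers $\mu,\nu\in[-2\rho,2\rho]$, find points $q_1,q_2,q_3$ in these subslabs such that the affine function $\Lambda$ through $q_1$ and $q_3$ satisfies
$$\Lambda(\xi(o))\ge\eta(o)+\mu\delta,\qquad\eta(q_2)\ge\Lambda(\xi(q_2))+\nu\delta,\qquad\text{where }\delta=\frac h{2\rho}.\tag{2}$$

There are $O(\log^2N)$ types. None of them involves the query slope $\theta$.

**Lemma 17.** *For a sufficiently large constant $\sigma$, an extreme-point query can be answered with $O(g^{1/4})$ probes and $O(g^{1/4})$ further operations.*

*Proof.* We maximize $f$ over a slab recursively, given one point of the slab.

At level 0, it suffices by (S1) to maximize $\eta$. Apply (P2) for $h=U/2,U/4,\dots,1$, and move the pivot to each point returned. After the step for $h$, the pivot is less than $h$ below the maximum. So the last pivot is optimal.

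At a higher level, use (P1) to obtain a point in each nonempty subslab. We claim the following.

*Given three nonempty, pairwise non-consecutive subslabs $Q_1,Q_2,Q_3$ in this order, $O(\log U)$ probes identify one whose removal does not change the maximum of $f$ on their union.*

Let $\Lambda^*$ be the upper bridge of $Q_1$ and $Q_3$, as in [19]. That is, $\Lambda^*$ is the affine function that passes through a point of each set and has both sets on or below it. The algorithm does not know $\Lambda^*$. Define the *height* of a point $q$ as $\eta(q)-\Lambda^*(\xi(q))$.

We maintain a pivot $o\in Q_2$ with height in $[-h,h]$. Initially $h=U$, and any point of $Q_2$ qualifies.

In one round, apply (P3) for all $\mu,\nu$. The pair $(-2\rho,-2\rho)$ succeeds, as witnessed by the two bridge points and $q_2=o$. Take the lexicographically largest successful pair $(\mu,\nu)$. Let $q_1,q_2,q_3$ be the answer returned for it, and let $\Lambda$ be the corresponding line.

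The affine function $e=\Lambda^*-\Lambda$ is nonnegative at $\xi(q_1)$ and $\xi(q_3)$, hence also at $\xi(o)$. Moreover,
$$\Lambda^*(\xi(o))<\eta(o)+(\mu+1)\delta.$$
Otherwise the invariant would give $\mu+1\le2\rho$, and the bridge points together with $o$ would make $(\mu+1,-2\rho)$ succeed. By (2), it follows that $0\le e(\xi(o))<\delta$.

For an abscissa $\xi\ge\xi(o)$ of the slab, write
$$e(\xi)=t\,e(\xi(o))+(1-t)\,e(\xi(q_1)),\qquad t=\frac{\xi-\xi(q_1)}{\xi(o)-\xi(q_1)}.$$
By (S2) we have $1\le t\le\rho$, so $e(\xi)\le\rho\delta$. For $\xi\le\xi(o)$, use $q_3$ in place of $q_1$. Therefore
$$\Lambda^*\le\Lambda+h/2\quad\text{at every abscissa of the slab.}\tag{3}$$

*Case 1: $\nu\ge\rho$.* The point $q_2$ lies on or above $\Lambda+h/2$. By (3), all of $Q_1\cup Q_3$ lies on or below this line. If the slope of $\Lambda$ is at most $\theta$, then $\Lambda(\xi)-\theta\xi$ is non-increasing. Hence $f(q)\le f(q_2)$ for all $q\in Q_3$, and we remove $Q_3$. Otherwise we remove $Q_1$, by symmetry.

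*Case 2: $\nu<\rho$.* The probe $(\mu,\nu+1)$ failed. The bridge points satisfy the first inequality of (2) for $\mu$, since $e(\xi(o))\ge0$. So every point of $Q_2$ has height less than $(\nu+1)\delta\le h/2$.

Suppose that $\nu<0$ or $h=1/U$. Then no point of $Q_2$ has positive height. For $h=1/U$, this holds because heights are fractions with denominator less than $U$. Thus $Q_2$ lies on or below the segment joining the bridge points. One of these two points is at least as good as all of $Q_2$, and we remove $Q_2$.

Otherwise $\nu\ge0$ and $h>1/U$. By (2) and (3), the height of $q_2$ is at least $-h/2$, and we have seen that it is less than $h/2$. Start a new round with pivot $q_2$ and with $h$ halved.

There are $O(\log U)$ rounds, each with a constant number of probes. This proves the claim.

While at least five nonempty subslabs remain, apply the claim to the first, third and fifth. Then recurse into the at most four survivors. In total we visit $O(4^H)=O(U^{2/\log_2\sigma})$ slabs, with $O(\log U)$ probes each. Since $U=g^{O(1)}$, a large enough constant $\sigma$ gives the stated bound. ∎

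### 5.3 Answering the probes

**Lemma 18.** *There are absolute constants $\beta,\gamma>0$, independent of $\sigma$, with the following property. After preprocessing in time $\widetilde O(N^2/g^\gamma)$, with high probability every probe in every $P_{ij}$ is answered correctly in time $\widetilde O(g^{1/4})$.*

*Proof.* Fix a pivot position and a type. There are $\widetilde O(g^2)$ such choices. Number the candidate answers, which are tuples of at most three positions, by $1,\dots,m$, where $m\le g^6$. Let $\Phi_l(i,j)\in\{0,1\}$ indicate whether candidate $l$ is valid in $P_{ij}$.

*Describing $\Phi_l$.* For every positive integer $w$,
$$\lfloor\kappa/w\rfloor=\lfloor\kappa_a/w\rfloor+\lfloor\kappa_b/w\rfloor+\mathbf 1\big[(\kappa_a\bmod w)+(\kappa_b\bmod w)\ge w\big].$$
The subslab number of a point is $\lfloor\kappa/w_{\ell-1}\rfloor-\sigma\lfloor\kappa/w_\ell\rfloor$. After a case distinction on at most eight carries, the slab conditions are thus linear in the quotients and remainders of the numbers $\kappa_a$ and $\kappa_b$. The inequalities (2) become integer polynomial inequalities after multiplication by $2\rho U(\xi(q_3)-\xi(q_1))$, which is positive under the slab conditions.

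Expand each polynomial into monomials, and split each monomial into a factor from $A_i$ and a factor from $B_j$. Then $\Phi_l$ is a Boolean combination of at most $d_0$ inequalities of the form
$$\langle u(i),v(j)\rangle\ge0,\qquad u(i),v(j)\in\mathbb Z^{d_0},$$
with entries of size $N^{O(1)}$. The constant $d_0$ is absolute, since $\sigma$ and $U$ affect only the entries.

*Weighted sums.* Given integers $0\le\alpha_l\le m$, we build a structure that returns $\sum_l\alpha_l\Phi_l(i,j)$.

For each inequality, apply Lemma 9 with $r=g^7$ to the hyperplanes $\{u:\langle u,v(j)\rangle=-1/2\}$ and a box containing all $u(i)$. Columns with $v(j)=0$ need no hyperplane. Assign each row $i$ to a simplex containing $u(i)$. No $u(i)$ lies on any of the hyperplanes. So rows assigned to the same simplex agree on the inequality in all columns, except for the at most $R/r$ columns whose hyperplanes meet the interior of that simplex.

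Call two rows *equivalent for $\Phi_l$* if they are assigned to the same simplices for all its inequalities. Choose a representative of each class, and put $\widetilde\Phi_l(i,j)=\Phi_l(\mathrm{rep}_l(i),j)$. Then $\widetilde\Phi_l$ and $\Phi_l$ agree outside a known set of at most $d_0R^2/r$ entries. Over all $l$, this is $O(R^2/g)$ entries. Evaluate them directly, and store the summed weighted corrections in a search tree.

Now $\sum_l\alpha_l\widetilde\Phi_l$ is a matrix product $XY$. Its inner index ranges over the pairs consisting of a number $l$ and a class for $\Phi_l$. The matrix $X$ records class membership, and $Y$ holds $\alpha_l$ times the representative's row of $\Phi_l$.

There is an absolute integer constant $c_1\ge1$ such that the inner dimension is at most $K=g^{c_1}$, and such that the simplices, their column lists and both matrices can be computed by brute force in time $O(RK)$. Pad the inner dimension to $K$. Put $\beta=1/(10c_1+1)$, so that $K\le R^{0.1}$, and apply Lemma 10 with $q=1/(4c_1)$. Including the corrections, preprocessing takes time $\widetilde O(R^2/g^\gamma)$ for an absolute constant $\gamma>0$. A sum is then returned in time $O(g^{1/4})$.

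*Finding an answer.* We use the standard sampling method for witnesses (see [5]). For each $e\le\log_2(4m)$, draw $O(\log N)$ random subsets of $[m]$, keeping each element with probability $2^{-e}$. Build two weighted sums for each subset. One counts its valid candidates, and the other adds their numbers $l$. Whenever the first sum equals 1, the second identifies a valid answer.

If there are $t\ge1$ valid candidates, take $e$ with $2t\le2^e<4t$. Each subset at this rate contains exactly one of them with probability at least $1/8$. There are $N^{O(1)}$ probes altogether. By a union bound, with high probability we find an answer for every probe that has one.

The total preprocessing time is $\widetilde O(g^2\cdot R^2/g^\gamma)=\widetilde O(N^2/g^\gamma)$. ∎

*Proof of Proposition 15.* By Lemmas 16, 17 and 18, the total time is
$$\widetilde O\big(N^2/g^\gamma+NR\cdot g^{1/4}\cdot g^{1/4}\big)=\widetilde O\big(N^2/g^{\min\{\gamma,1/2\}}\big).$$
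Any $\varepsilon<\beta\min\{\gamma,1/2\}$ will do. ∎

*Proof of Theorem 5.* Evaluate (1) with $k=3$. At vertices with $d\le\sqrt n$ children, use Lemma 14 with $h=2$. This takes time $O(n^{3/2}\log n)$ in total.

Now let $d>\sqrt n$. Lemma 14 with $h=1$ handles selections of at most two options in time $O(d\log d)$. Selections of three options occur only when $b-s=3$, and then each option has cost 1.

Color the children independently and uniformly with three colors. Let $A,B,C$ be the lists of options of cost 1 in the three colors. Every triple in $A\times B\times C$ is a selection. A fixed optimal selection of three options appears in this way with probability $2/9$, so $O(\log n)$ colorings suffice.

All finite table values are multiples of $D^{-5}$, since each term involves one weight and at most four probabilities. Multiply every $x$ by $D^5$, multiply $y$ by $D$ in $A$ and $B$, and replace $y$ by $D^3wy$ in $C$. This multiplies the objective by $D^5$ and produces nonnegative integers of size $n^{O(1)}=d^{O(1)}$. Proposition 15 therefore applies, with $N=2d$. Its failure probability can be made at most $n^{-3}$.

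The numbers of children sum to $n-1$. The total time is thus $\widetilde O(n^{2-\varepsilon}+n^{3/2})$, and decreasing $\varepsilon$ completes the proof. ∎
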